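\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{typearea}
\typearea{12}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Th}{Th}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\mb}[1]{{\mathbf{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}
\newcommand{\mr}[1]{{\mathrm{#1}}}

\begin{document}

\title{A short proof of Hikita's theorem on elliptic canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hikita expanded the elliptic stable bases of a toric hyper-K\"ahler manifold in lattice theta functions and showed that these theta functions are fixed by the elliptic bar involution. We give a short proof of this theorem, starting from the axioms of elliptic stable envelopes. A fixed point of the symplectic dual gives a lift of the K\"ahler parameter, and in terms of this lift the axioms can be checked directly. No formula for the stable envelopes is quoted and no factor of automorphy is computed.
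\end{abstract}

\section{Introduction}

Lusztig \cite{Lu} characterized canonical bases in the equivariant $K$-theory of Springer resolutions by means of a bar involution. Hikita \cite{H1} observed that, up to normalization, this involution exchanges the stable bases of two opposite chambers. He used the elliptic stable envelopes of Aganagic-Okounkov \cite{AO} to define an elliptic version, and the main theorem of \cite{H1} exhibits an invariant basis for toric hyper-K\"ahler manifolds. That theorem is the model for the general conjectures of \cite{H2}. The purpose of this note is to simplify its proof.

\subsection{Elliptic bar involutions}

Let $1\to S\to T\to H\to1$ be an exact sequence of tori with $T=(\bb{C}^{\times})^{n}$, $\dim S=r$ and $\dim H=d$. Let $X$ be an associated smooth toric hyper-K\"ahler manifold, $\mf{C}$ a chamber, and $X^{!}$ the symplectic dual. Our hypotheses are those of \cite{H1} and are spelled out in section 2. Each $\lambda\in\bb{Z}^{n}$ defines equivariant line bundles $\mca{L}(\lambda)$ on $X$ and $\mca{L}^{!}(\lambda)$ on $X^{!}$, and each fixed point $p\in X^{H}$ has a partner $p^{!}$ in $X^{!}$.

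Fix $q$ with $0<|q|<1$. Let $\mca{M}$ be the field of meromorphic functions of $(a,z,v)\in H\times S^{\vee}\times\bb{C}^{\times}$, and put $\bar{f}(a,z,v)\coloneqq f(a,z,v^{-1})$. Restriction to the fixed points turns classes on $X$ into vectors in $\mb{K}(X)_{\mr{loc}}\coloneqq\bigoplus_{p\in X^{H}}\mca{M}$. The normalized elliptic stable envelopes $\mf{S}_{X,\mf{C}}(p)$, recalled in section 3.1, form a basis of this space. The \emph{elliptic bar involution} is the additive map determined by
\begin{align}\label{bar}
\beta^{ell}_{X}\bigl(f\cdot\mf{S}_{X,\mf{C}}(p)\bigr)=(-1)^{d}\,\bar{f}\cdot\mf{S}_{X,-\mf{C}}(p)\qquad(f\in\mca{M},\ p\in X^{H}).
\end{align}
It is not assumed in advance to be an involution.

\subsection{Elliptic canonical bases}

We use the standard pairing $(-,-)$ to identify both $\bb{X}^{\ast}(T)$ and $\bb{X}_{\ast}(T)$ with $\bb{Z}^{n}$. Then $\bb{X}^{\ast}(H)$ and $\bb{X}_{\ast}(S)$ are orthogonal sublattices of complementary ranks, so $\Xi\coloneqq\bb{Z}^{n}/(\bb{X}^{\ast}(H)\oplus\bb{X}_{\ast}(S))$ is finite. Put $\kappa\coloneqq(1,\ldots,1)$, $(q;q)_{\infty}\coloneqq\prod_{m\geq1}(1-q^{m})$, and
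\begin{align*}
c(\lambda)\coloneqq(-1)^{(\lambda,\kappa)}q^{\frac{1}{2}(\lambda,\lambda+\kappa)}.
\end{align*}

\begin{dfn}[{\cite[Definition 6.5]{H1}}]
The \emph{elliptic canonical bases} consist of the following elements, for $\lambda\in\bb{Z}^{n}$:
\begin{align*}
\Theta_{X}(\lambda)&\coloneqq(q;q)_{\infty}^{-r}\sum_{\beta\in\bb{X}_{\ast}(S)}\frac{c(\lambda+\beta)}{c(\lambda)}\,\mca{L}(\lambda+\beta)\,z^{\beta},\\
\Theta_{X^{!}}(\lambda)&\coloneqq(q;q)_{\infty}^{-d}\sum_{\alpha\in\bb{X}^{\ast}(H)}\frac{c(\lambda+\alpha)}{c(\lambda)}\,\mca{L}^{!}(\lambda+\alpha)\,a^{\alpha}.
\end{align*}
\end{dfn}

\begin{thm}[{\cite[Theorem 1.4]{H1}}]\label{main}
For every $\lambda\in\bb{Z}^{n}$,
\begin{align}\label{invariance}
\beta^{ell}_{X}(\Theta_{X}(\lambda))=\Theta_{X}(\lambda),\qquad\beta^{ell}_{X^{!}}(\Theta_{X^{!}}(\lambda))=\Theta_{X^{!}}(\lambda).
\end{align}
For every $p\in X^{H}$ and every choice of representatives of $\Xi$ in $\bb{Z}^{n}$,
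\begin{align}\label{expansion}
\pm\mf{S}_{X,\mf{C}}(p)=\sum_{\lambda\in\Xi}c(\lambda)\,\Theta_{X^{!}}(\lambda)|_{p^{!}}\cdot\Theta_{X}(\lambda),
\end{align}
with the sign given in Proposition~\ref{product}.
\end{thm}

\subsection{Comparison with earlier work}

Most of the proof in \cite{H1} goes into writing $\mf{S}_{X,\mf{C}}(p)$ as a product of $n$ theta functions. The factors of automorphy of its fixed point restrictions are computed in \cite[Proposition 4.3]{H1}, using identities between weights on $X$ and $X^{!}$ which are verified in \cite[Proposition 5.6]{H1}. The shape of the envelope is then taken from Smirnov \cite[Theorem 5]{S}. Finally, its unknown exponents are found by comparing factors of automorphy, and are recognized as weights at $p^{!}$ \cite[Proposition 6.1, Corollary 6.2]{H1}.

We replace all of these steps by the following observation. Up to a twist which the normalization determines, the line bundle of the stable envelope is that of $\prod_{k}\vartheta(\mca{L}_{k}u_{k})$, where the $\mca{L}_{k}$ are the tautological line bundles and $u\in T^{\vee}$ is \emph{any} lift of $z$ (Lemma~\ref{lift}). This is little more than the definition of the Poincar\'e bundle. A lift has $d$ free coordinates, and we spend them on the support condition. The lift so obtained is, by definition, the one attached to $p^{!}$. Thus there are no exponents to solve for, and the weights at $p$ and $p^{!}$ never have to be expanded in $a,z,v$.

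The product formula itself is known. It is the duality interface of Aganagic-Okounkov, worked out in \cite{H1} and by Smirnov-Zhou \cite[Theorem 6.4]{SZ}; see \cite{MSY} for its history. Testing a product of theta functions against the axioms, with an Euler class providing the support, goes back to \cite[\S4.1]{AO}. Redundant K\"ahler variables are used in \cite{AO,SZ}, and the idea of letting the normalization determine the twist is taken from Okounkov \cite[\S2.1]{O}. Our contribution is to choose the lift first, which removes the computations. The short passage from the product formula to Theorem~\ref{main} is Hikita's argument \cite[\S6.2]{H1}, slightly trimmed, and we give it in full.

The only theorem about stable envelopes that we use is their uniqueness. Section 2 describes the fixed points of $X$ and $X^{!}$. Section 3 proves the product formula, and section 4 deduces Theorem~\ref{main}.

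\section{Toric hyper-K\"ahler manifolds}

In this section, we fix notation and describe each fixed point by a lift of the equivariant parameter. General references are \cite{BD,HS}.

\subsection{Preliminaries}

Let $\mf{a}_{k}\in\bb{X}_{\ast}(H)$ and $\mf{b}_{k}\in\bb{X}^{\ast}(S)$ be the images of the standard basis vector $\varepsilon_{k}\in\bb{Z}^{n}$. We assume that they are all nonzero, and that any $d$ linearly independent vectors among the $\mf{a}_{k}$ form a $\bb{Z}$-basis. Let $\bb{B}$ be the set of $I\subset\{1,\ldots,n\}$ for which $\{\mf{a}_{i}\}_{i\in I}$ is a basis. By exactness, $\{\mf{a}_{i}\}_{i\in I}$ is a basis over $\bb{Z}$ (resp. $\bb{Q}$) if and only if $\{\mf{b}_{j}\}_{j\notin I}$ is. Hence the assumptions are symmetric in $\mf{a}$ and $\mf{b}$.

Fix $\xi\in\bb{X}_{\ast}(H)$ and $\eta\in\bb{X}^{\ast}(S)$. For $I\in\bb{B}$, define integers $m^{I}_{1},\ldots,m^{I}_{n}$ by
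\begin{align*}
\xi=\sum_{i\in I}m^{I}_{i}\mf{a}_{i},\qquad\eta=\sum_{j\notin I}m^{I}_{j}\mf{b}_{j}.
\end{align*}
We assume that $\xi$ and $\eta$ are generic, meaning that no $m^{I}_{k}$ vanishes, and write $\sigma^{I}_{k}=\pm1$ for the sign of $m^{I}_{k}$. The chamber $\mf{C}$ is the one containing $\xi$.

Let $x_{k,\pm}$ be the coordinates on $T^{\ast}\bb{C}^{n}$, and let $(t,v)\in T\times\bb{C}^{\times}$ multiply $x_{k,\pm}$ by $v^{-1}t_{k}^{\pm1}$. Put
\begin{align*}
\mu\coloneqq\sum_{k}x_{k,+}x_{k,-}\mf{b}_{k},\qquad X\coloneqq\mu^{-1}(0)^{\eta\text{-ss}}/S,\qquad\bb{T}\coloneqq H\times\bb{C}^{\times}.
\end{align*}
This is a smooth $\bb{T}$-variety with $\Pic(X)=\bb{X}^{\ast}(S)$, projective over $X_{0}\coloneqq\Spec\bb{C}[\mu^{-1}(0)]^{S}$. The line bundle $\mca{L}(\lambda)$ is associated with the character $t^{\lambda}$ of $T\times\bb{C}^{\times}$, and we put $\mca{L}_{k}\coloneqq\mca{L}(\varepsilon_{k})$. Thus $x_{k,\pm}$ is an invariant section of $v^{-1}\mca{L}_{k}^{\pm1}$, and $\mca{L}(\alpha)=a^{\alpha}$ for $\alpha\in\bb{X}^{\ast}(H)$.

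A point is semistable when $\eta$ lies in the cone spanned by the $\pm\mf{b}_{k}$ with $x_{k,\pm}\neq0$. By Carath\'eodory's theorem and genericity, this means that for some $I\in\bb{B}$ the coordinates $x_{j,\sigma^{I}_{j}}$ ($j\notin I$) are all nonzero. A unique element of $S$ scales them to $1$, and $\mu=0$ then determines the $x_{j,-\sigma^{I}_{j}}$. So $X$ is covered by invariant charts $U_{I}\cong\bb{C}^{2d}$ with coordinates $x_{i,\pm}$ ($i\in I$). For $(a,v)\in\bb{T}$, let
\begin{align}\label{t}
t^{I}\in T\ \text{ be the unique lift of $a$ with }\ t^{I}_{j}=v^{\sigma^{I}_{j}}\quad(j\notin I).
\end{align}
The element $(t^{I},v)$ preserves the conditions $x_{j,\sigma^{I}_{j}}=1$, so $(a,v)$ acts linearly on $U_{I}$ with weights $v^{-1}(t^{I}_{i})^{\pm1}$. At $(a,v)=(\xi(s),1)$ we have $t^{I}_{i}=s^{m^{I}_{i}}$ for $i\in I$. Hence the fixed points of $\xi$, and of $H$, are the origins $p_{I}\in U_{I}$. Writing $N_{p,-}$ for the repelling part of $T_{p}X$, we obtain
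\begin{align}\label{weights}
\mca{L}_{k}|_{p_{I}}=t^{I}_{k},\qquad N_{p_{I},-}=\sum_{i\in I}v^{-1}(t^{I}_{i})^{-\sigma^{I}_{i}}.
\end{align}

As usual, $\Attr(p)\coloneqq\{x\in X\mid\lim_{s\to0}\xi(s)x=p\}$, and $\preceq$ is the partial order on $X^{H}$ generated by $p'\preceq p$ for $p'\in\overline{\Attr(p)}$. The next fact is known (it is stated in \cite[\S3.1]{MSY}), but we include a proof.

\begin{lemma}\label{support}
The closed invariant subset $Z_{I}\coloneqq\{x_{i,-\sigma^{I}_{i}}=0\text{ for all }i\in I\}$ of $X$ is contained in $\bigcup_{p\preceq p_{I}}\Attr(p)$.
\end{lemma}

\begin{proof}
The lift $\sum_{i\in I}m^{I}_{i}\varepsilon_{i}$ of $\xi$ has nonnegative weights on the subspace of $T^{\ast}\bb{C}^{n}$ cut out by these equations. So for $x\in Z_{I}$ the limit $\lim_{s\to0}\xi(s)x$ exists in $X_{0}$, and by properness in $X$. It is a fixed point in $Z_{I}$. It remains to show that $p_{J}\in Z_{I}$ implies $p_{J}\preceq p_{I}$.

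If $J\neq I$, take $j\in J\setminus I$ and consider the repelling axis of $U_{J}$ with coordinate $x_{j,-\sigma^{J}_{j}}$. No other coordinate of $T^{\ast}\bb{C}^{n}$ varies along this axis, so it lies in $Z_{I}$. A nonzero point on it flows to $p_{J}$ as $s\to\infty$, and to a different fixed point $p\in Z_{I}$ as $s\to0$. Thus $p_{J}\prec p$. Therefore $p_{I}$ is the only maximal element of the finite set $Z_{I}\cap X^{H}$.
\end{proof}

\subsection{Dual pairs}

The dual $X^{!}$ is built in the same way from $1\to H^{\vee}\to T^{\vee}\to S^{\vee}\to1$, with the roles of $(\mf{a},\xi,a)$ and $(\mf{b},\eta,z)$ exchanged. Its fixed point $p^{!}_{I}$ is the one labelled by the complement of $I$, and it has the same signs $\sigma^{I}_{k}$. Let
\begin{align}\label{u}
u^{I}\in T^{\vee}\ \text{ be the unique lift of $z$ with }\ u^{I}_{i}=v^{\sigma^{I}_{i}}\quad(i\in I).
\end{align}
Formula (\ref{weights}) for $X^{!}$ reads $\mca{L}^{!}_{k}|_{p^{!}_{I}}=u^{I}_{k}$ and $N^{!}_{p^{!}_{I},-}=\sum_{j\notin I}v^{-1}(u^{I}_{j})^{-\sigma^{I}_{j}}$. By (\ref{t}) and (\ref{u}), the two repelling parts combine into
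\begin{align}\label{normal}
N_{p_{I},-}+N^{!}_{p^{!}_{I},-}=\sum_{k=1}^{n}(t^{I}_{k}u^{I}_{k})^{-\sigma^{I}_{k}}.
\end{align}

\section{Elliptic standard bases}

In this section, we recall the axioms of elliptic stable envelopes and derive the product formula from them.

\subsection{Definition}

Let $E\coloneqq\bb{C}^{\times}/q^{\bb{Z}}$. We use the same letters for coordinates on a torus and on its quotient by $q$-shifts. The function
\begin{align*}
\vartheta(x)\coloneqq(x^{1/2}-x^{-1/2})\prod_{m\geq1}(1-q^{m}x)(1-q^{m}x^{-1})
\end{align*}
satisfies $\vartheta(x^{-1})=-\vartheta(x)$ and is a section of a degree one line bundle on $E$.

Put $\ell_{0}\coloneqq v$ and $\ell_{k}\coloneqq v^{-1}\mca{L}_{k}$ for $1\leq k\leq n$. These form a basis of $\Pic^{\bb{T}}(X)$, and the polarization fixed in \cite{H1} is $T^{1/2}=\ell_{1}+\cdots+\ell_{n}-r\mca{O}_{X}$. Write a point of $\Pic^{\bb{T}}(X)\otimes E$ as $\sum_{k=0}^{n}\ell_{k}\otimes\zeta_{k}$. Its image in $\Pic(X)\otimes E$ is the K\"ahler parameter $z$, so $\zeta\coloneqq(\zeta_{1},\ldots,\zeta_{n})$ maps to $z$ under $T^{\vee}\to S^{\vee}$. Stable envelopes live on the source of
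\begin{align*}
\pi:\mb{E}\coloneqq Ell_{\bb{T}}(X)\times(\Pic^{\bb{T}}(X)\otimes E)\longrightarrow\mb{B}\coloneqq Ell_{\bb{T}}(\mr{pt})\times(\Pic^{\bb{T}}(X)\otimes E),
\end{align*}
and each fixed point $p$ gives a section $i_{p}$ of $\pi$. For line bundles on $\mb{E}$, we write $\mca{N}\sim\mca{N}'$ if they differ by a pullback from $\mb{B}$.

A monomial $w$ in the $\ell_{k}$ and $\zeta_{k}$ defines a map $\mb{E}\to E$. Pulling back $\vartheta$ gives a line bundle $\Th(w)$ with a section $\vartheta(w)$, and both extend multiplicatively to sums of monomials. At a fixed point, sections of such bundles are read as multivalued functions of the parameters. The bundle
\begin{align}\label{poincare}
\mca{P}(w,w')\coloneqq\Th(ww')\otimes\Th(w)^{-1}\otimes\Th(w')^{-1}
\end{align}
is a pullback of the Poincar\'e bundle on $E\times E$, hence is multiplicative in each argument. Put $\mca{U}\coloneqq\bigotimes_{k=0}^{n}\mca{P}(\ell_{k},\zeta_{k})$.

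A section is \emph{supported} on a closed invariant set $Z$ if it vanishes on restriction to $X\setminus Z$. If a sum $V$ of equivariant line bundles has an invariant section, then its Euler class $\vartheta(V)$ is supported on the zero locus. Indeed, away from that locus $V$ has a trivial subbundle, and $\vartheta(1)=0$.

\begin{dfn}[{\cite[\S3.3]{AO}, \cite[Definition 4.1]{H1}}]\label{AO}
The \emph{elliptic stable envelope} $\Stab^{AO}_{\mf{C}}(p)$ is a section of a line bundle $\mca{N}$ on $\mb{E}$, with poles allowed only in $v$ and the K\"ahler variables, such that
\begin{enumerate}
\item[(i)] $\mca{N}\sim\mca{U}\otimes\Th(T^{1/2})$;
\item[(ii)] it is supported on $\bigcup_{p'\preceq p}\Attr(p')$;
\item[(iii)] its pullback by $i_{p}$ is the section $\vartheta(N_{p,-})$ of $\Th(N_{p,-})$.
\end{enumerate}
\end{dfn}

\begin{remark}
In \cite{AO,H1} the bundle is given as $\mca{U}\otimes\Th(T^{1/2})\otimes\pi^{\ast}\mca{K}$, with $\mca{K}$ described by a shift of K\"ahler variables depending on $p$. This is not an extra condition. Since $\pi\circ i_{p}=\mr{id}$, condition (iii) forces
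\begin{align*}
\mca{K}=\Th(N_{p,-})\otimes i_{p}^{\ast}\bigl(\mca{U}\otimes\Th(T^{1/2})\bigr)^{-1}.
\end{align*}
That is the reason for the shift \cite[\S3.3.6]{AO}, and \cite[\S2.1]{O} defines the twist in this way.
\end{remark}

The uniqueness theorem (\cite[\S3.5]{AO}, \cite[Theorem 1]{O}) states that at most one section satisfies Definition~\ref{AO}.

Let $\tau$ be the shift of K\"ahler variables by $v^{\det T^{1/2}}$. Since $\det T^{1/2}=\ell_{1}\cdots\ell_{n}$, it is given by $\zeta_{k}\mapsto v\zeta_{k}$ for $1\leq k\leq n$. The normalizations of \cite[Definitions 4.2 and 4.12]{H1} are
\begin{align*}
\Stab^{ell}_{\mf{C}}(p)&\coloneqq\vartheta(N^{!}_{p^{!},-})\cdot\tau^{\ast}\Stab^{AO}_{\mf{C}}(p),\\
\mf{S}_{X,\mf{C}}(p)&\coloneqq\bigl(\mca{L}(\kappa)\cdot\mca{L}^{!}(\kappa)|_{p^{!}}\bigr)^{-1/2}\cdot\Stab^{ell}_{\mf{C}}(p).
\end{align*}
Here $X^{!}$ depends on $\mf{C}$ through its stability parameter $\xi$. By (ii) and (iii), the matrix of fixed point restrictions of the $\mf{S}_{X,\mf{C}}(p)$ is triangular with nonzero diagonal, so these vectors are linearly independent.

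\subsection{The product formula}

From now on, a \emph{lift} of $z$ is a point $u\in T^{\vee}$ over $z$ whose coordinates are monomials in $z$ and $v$. Examples are $u^{I}$ and $\overline{u^{I}}$.

\begin{lemma}\label{lift}
For every lift $u$ of $z$, we have $\tau^{\ast}\mca{U}\otimes\Th(T^{1/2})\sim\bigotimes_{k=1}^{n}\Th(\mca{L}_{k}u_{k})$.
\end{lemma}

\begin{proof}
The ratio $h\coloneqq\zeta/u$ lies in $H^{\vee}$. So $h_{k}=\prod_{\alpha}g_{\alpha}^{\alpha_{k}}$, where $\alpha$ runs over a basis of $\bb{X}^{\ast}(H)\subset\bb{Z}^{n}$ and the $g_{\alpha}$ are monomials in $\zeta$ and $v$. By multiplicativity,
\begin{align*}
\bigotimes_{k=1}^{n}\mca{P}(\ell_{k},h_{k})=\bigotimes_{\alpha}\mca{P}(v^{-(\kappa,\alpha)}a^{\alpha},g_{\alpha}).
\end{align*}
This bundle is a pullback from $\mb{B}$, and so is $\mca{P}(\ell_{0},\zeta_{0})$. Hence
\begin{align*}
\tau^{\ast}\mca{U}\otimes\Th(T^{1/2})\sim\bigotimes_{k=1}^{n}\mca{P}(\ell_{k},vu_{k})\otimes\Th(\ell_{k})\sim\bigotimes_{k=1}^{n}\Th(\ell_{k}vu_{k})
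\end{align*}
by (\ref{poincare}), and $\ell_{k}v=\mca{L}_{k}$.
\end{proof}

\begin{prop}\label{product}
For $I\in\bb{B}$, put $\mr{sgn}(I)\coloneqq\prod_{k=1}^{n}(-\sigma^{I}_{k})$. Then
\begin{align*}
\Stab^{ell}_{\mf{C}}(p_{I})=\mr{sgn}(I)\prod_{k=1}^{n}\vartheta(\mca{L}_{k}u^{I}_{k}).
\end{align*}
\end{prop}

\begin{proof}
As $\vartheta$ is odd, the right hand side is $\vartheta(W)$ for $W\coloneqq\sum_{k}(\mca{L}_{k}u^{I}_{k})^{-\sigma^{I}_{k}}$. It has the following properties.
\begin{enumerate}
\item[(i)] $\Th(W)\sim\tau^{\ast}\mca{U}\otimes\Th(T^{1/2})$ by Lemma~\ref{lift}.
\item[(ii)] By (\ref{u}), the terms of $W$ with $k\in I$ form the bundle $\bigoplus_{i\in I}v^{-1}\mca{L}_{i}^{-\sigma^{I}_{i}}$. Its invariant section $(x_{i,-\sigma^{I}_{i}})_{i\in I}$ has zero locus $Z_{I}$. By Lemma~\ref{support}, $\vartheta(W)$ is therefore supported on $\bigcup_{p\preceq p_{I}}\Attr(p)$.
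\item[(iii)] $W|_{p_{I}}=N_{p_{I},-}+N^{!}_{p^{!}_{I},-}$ by (\ref{weights}) and (\ref{normal}).
\end{enumerate}
The factor $\vartheta(N^{!}_{p^{!}_{I},-})$ is nonzero and depends only on $z$ and $v$, while $\tau$ moves only the K\"ahler variables. So $(\tau^{-1})^{\ast}\bigl(\vartheta(W)/\vartheta(N^{!}_{p^{!}_{I},-})\bigr)$ satisfies Definition~\ref{AO}. By uniqueness it equals $\Stab^{AO}_{\mf{C}}(p_{I})$.
\end{proof}

\section{Elliptic canonical bases}

In this last section, we deduce Theorem~\ref{main}, following \cite[\S6.2]{H1}. We fix an arbitrary set of representatives of $\Xi$ in $\bb{Z}^{n}$.

\subsection{The expansion}

The Jacobi triple product identity states that $(q;q)_{\infty}\,x^{-1/2}\vartheta(x)=\sum_{m\in\bb{Z}}(-1)^{m}q^{m(m+1)/2}x^{m}$. For a lift $u$ of $z$, it gives
\begin{align*}
F(u)\coloneqq\prod_{k=1}^{n}(\mca{L}_{k}u_{k})^{-1/2}\vartheta(\mca{L}_{k}u_{k})=(q;q)_{\infty}^{-n}\sum_{\nu\in\bb{Z}^{n}}c(\nu)\mca{L}(\nu)u^{\nu}.
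\end{align*}
At each fixed point the series converges absolutely and locally uniformly, so $F(u)\in\mb{K}(X)_{\mr{loc}}$. Proposition~\ref{product} says that
\begin{align}\label{SF}
\mf{S}_{X,\mf{C}}(p_{I})=\mr{sgn}(I)\,F(u^{I}).
\end{align}

Each $\nu$ is uniquely a sum $\lambda+\alpha+\beta$ with $\lambda\in\Xi$, $\alpha\in\bb{X}^{\ast}(H)$ and $\beta\in\bb{X}_{\ast}(S)$. Since $(\alpha,\beta)=0$, $\mca{L}(\alpha)=a^{\alpha}$ and $u^{\beta}=z^{\beta}$, the summand factors:
\begin{align*}
c(\nu)\mca{L}(\nu)u^{\nu}=c(\lambda+\alpha)u^{\lambda+\alpha}a^{\alpha}\cdot\frac{c(\lambda+\beta)}{c(\lambda)}\mca{L}(\lambda+\beta)z^{\beta}.
\end{align*}
Therefore
\begin{align}\label{F}
F(u)=\sum_{\lambda\in\Xi}M_{\lambda}(u)\,\Theta_{X}(\lambda),\qquad M_{\lambda}(u)\coloneqq(q;q)_{\infty}^{-d}\sum_{\alpha\in\bb{X}^{\ast}(H)}c(\lambda+\alpha)u^{\lambda+\alpha}a^{\alpha}.
\end{align}
We have $M_{\lambda}(u^{I})=c(\lambda)\,\Theta_{X^{!}}(\lambda)|_{p^{!}_{I}}$ because $u^{I}_{k}=\mca{L}^{!}_{k}|_{p^{!}_{I}}$. Together with (\ref{SF}), this proves (\ref{expansion}).

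\subsection{Bar invariance}

\begin{lemma}\label{invertible}
The matrix $M\coloneqq(M_{\lambda}(u^{I}))_{I\in\bb{B},\lambda\in\Xi}$ is square and invertible over $\mca{M}$.
\end{lemma}

\begin{proof}
The $\mf{S}_{X,\mf{C}}(p_{I})$ are linearly independent, so by (\ref{SF}) and (\ref{F}) the rows of $M$ are too. It suffices to show $|\Xi|\leq|\bb{B}|$. Choose bases of $\bb{X}_{\ast}(H)$ and $\bb{X}^{\ast}(S)$, and form the $n\times n$ matrix with rows $(\mf{a}_{k},\mf{b}_{k})$. Its columns are a basis of $\bb{X}^{\ast}(H)\oplus\bb{X}_{\ast}(S)$, so its determinant is $\pm|\Xi|$. In the Laplace expansion along the first $d$ columns, the term indexed by $I$ is $\pm1$ if $I\in\bb{B}$ and $0$ otherwise.
\end{proof}

Replacing $\xi$ by $-\xi$ reverses exactly the $d$ signs $\sigma^{I}_{i}$ with $i\in I$. This multiplies $\mr{sgn}(I)$ by $(-1)^{d}$ and, by (\ref{u}), turns $u^{I}$ into $\overline{u^{I}}$. By (\ref{SF}) for both chambers, the definition (\ref{bar}) becomes
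\begin{align*}
\beta^{ell}_{X}\bigl(F(u^{I})\bigr)=F\bigl(\overline{u^{I}}\bigr).
\end{align*}
Expand both sides by (\ref{F}). Since $M_{\lambda}(\bar{u})=\overline{M_{\lambda}(u)}$, we get
\begin{align*}
\sum_{\lambda\in\Xi}\overline{M_{\lambda}(u^{I})}\,\Bigl(\beta^{ell}_{X}(\Theta_{X}(\lambda))-\Theta_{X}(\lambda)\Bigr)=0\qquad(I\in\bb{B}).
\end{align*}
By Lemma~\ref{invertible}, each difference vanishes. Any $\lambda\in\bb{Z}^{n}$ can be taken as one of the representatives, so the first identity in (\ref{invariance}) holds for all $\lambda$. The second is the first applied to $X^{!}$, which satisfies the same hypotheses. Theorem~\ref{main} is proved.\qed

\begin{corollary}[{cf. \cite[Corollary 6.10]{H1}}]
The map $\beta^{ell}_{X}$ is an involution and is independent of $\mf{C}$.
\end{corollary}

\begin{proof}
By (\ref{expansion}) and Lemma~\ref{invertible}, $\{\Theta_{X}(\lambda)\}_{\lambda\in\Xi}$ is a basis of $\mb{K}(X)_{\mr{loc}}$. Its definition does not involve $\mf{C}$, and $\beta^{ell}_{X}$ is the semilinear map fixing it.
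\end{proof}

\end{document}
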